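# Private k-median in one sweep over the balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones, Nguyễn and Nguyen showed that metric $k$-median has an efficient differentially private constant-factor approximation with additive error linear in $k$. We give a short, self-contained proof. The algorithm samples the clients and scans the balls of the metric once, from small to large. Whenever the noisy number of remaining clients in a ball reaches a fixed threshold, it publishes that number and removes those clients. There is no exponential mechanism, greedy covering argument or composition theorem. We obtain the original approximation ratio, with pure privacy and additive error $O(k\Delta\log n/\varepsilon)$ on an $n$-point metric of diameter $\Delta$.

## 1. Introduction

Let $(V,d)$ be a public metric space with $n\ge2$ points and diameter $\Delta$. The private input $D$ is a finite multiset of points of $V$, called *clients*. For nonempty $F\subseteq V$ put

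$$d(x,F)=\min_{f\in F}d(x,f),\qquad \operatorname{cost}_D(F)=\sum_{x\in D}d(x,F),\qquad \mathrm{OPT}_k(D)=\min_{|F|=k}\operatorname{cost}_D(F).$$

For $M\ge1$, a $k$-set $G$ is *$M$-approximate for $D$* if $\operatorname{cost}_D(G)\le M\cdot\mathrm{OPT}_k(D)$.

An algorithm $A$ is *$(\varepsilon,\delta)$-differentially private* (DP) if $\Pr[A(D)\in E]\le e^\varepsilon\Pr[A(D')\in E]+\delta$ for all events $E$ and all inputs $D,D'$ that differ by adding or removing one client. When $\delta=0$ we write $\varepsilon$-DP.

### Previous results

Gupta et al. [1] gave an efficient $\varepsilon$-DP algorithm of cost $6\,\mathrm{OPT}_k+O(k^2\Delta\log^2n/\varepsilon)$. They also showed that every $\varepsilon$-DP algorithm has additive error $\Omega(k\Delta\log(n/k)/\varepsilon)$.

The main theorem of Jones, Nguyễn and Nguyen [2] makes the error linear in $k$. Its most precise form is Lemma 4.7 of [2] and the proof of that lemma. Given any non-private $M$-approximation algorithm and a small $\eta>0$, there is an efficient $(\varepsilon,\delta)$-DP algorithm whose cost on $D\subseteq V$ is, with high probability, at most

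$$(2M+1)(1+O(\eta))\,\mathrm{OPT}_k+O\!\left(\frac{Mk\Delta\ln n}{\varepsilon}\Big(\ln\frac e\delta+\frac{\ln(1/\eta)}{\ln(1+\eta)}\Big)\right).\tag{1}$$

The best additive error and the simplest proof that I know of are due to Ghazi, Kamath, Kumar, Manurangsi and Sealfon [3, Theorem 1.5 and Appendix G]. For $\varepsilon<1$ they obtain $\varepsilon$-DP, an unspecified constant ratio, and additive error $O(k\Delta\log(n|D|/\beta)/\varepsilon)$ with probability $1-\beta$.

### The result

**Theorem 1.** *Let $\varepsilon>0$ and $\eta,\beta\in(0,1)$. There is a polynomial-time $\varepsilon$-DP algorithm that maps $D$ to a multiset $W$ of points of $V$ with the following property. With probability at least $1-\beta$, for all $k$ and $M$, every $k$-set $G$ that is $M$-approximate for $W$ satisfies*

$$\operatorname{cost}_D(G)\le\frac{2M+1}{(1-\eta)^2}\left((1+\eta)\,\mathrm{OPT}_k(D)+\frac{6k\Delta\ln(3n^2/\beta)}{\eta\,\varepsilon}\right).$$

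Running a non-private algorithm on $W$ costs no further privacy. Taking $\beta=1/\mathrm{poly}(n)$ therefore gives (1), with $\delta=0$ and without the term $\ln(e/\delta)$. The theorem also implies the $k$-median bound of [3]. In addition, its additive error does not depend on $|D|$, and one release serves every $k$.

### What is new

The main contribution is the proof. Both [2] and [3] work in two stages. They first select a set of intermediate centers, and then publish a noisy count of the clients at each. Every center contributes noise, so they must show that few centers suffice. They do this with a greedy algorithm that finds a nearly best center in each round by the exponential mechanism.

We never bound the number of centers. We use a center only when its count is much larger than the noise, so the noise is a small *relative* error however many centers there are. There is then no reason to look for a best center: any ball with enough clients will do. The same noisy count both selects a center and gives its weight.

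| Task | [2] | [3] | Here |
|---|---|---|---|
| Choose centers | exponential mechanism, repeated at each of $O(\log n)$ scales | exponential mechanism, repeated | one threshold test per ball |
| Bound the distance clients move | accuracy of that mechanism, greedy coverage bound, recurrence over scales | accuracy of that mechanism, greedy bicriteria analysis | deterministic counting (Lemma 3) |
| Obtain weights | second mechanism and composition | second mechanism and composition | already given by the tests |
| Make privacy two-sided | tail lemma from [1] | sampling and a Chernoff bound | as in [3] |

Several ingredients are borrowed.

- Increasing radii, and writing cost as an integral over radii, appear in [2].
- The privacy argument, which combines one-sided noise with sampling, is adapted from [3, Sections 3 and 5]. There, threshold tests are applied to set cover and heavy hitters.
- Threshold tests that retire the records they count go back to Kaplan, Mansour and Stemmer [4]. Publishing a noisy value only when it passes a test is the conditional release of Cohen and Lyu [5].
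- Clusters with a minimum size are a classical tool for anonymization [6].

The proof of Theorem 1 does not invoke any result of these papers.

## 2. The algorithm

Rescale so that $\Delta=1$, and set

$$q=1-e^{-\varepsilon},\qquad \lambda=\ln(1+e^\varepsilon),\qquad \tau=\frac{\ln(3n^2/\beta)}{\eta\lambda}.$$

The noise $Z$ is geometric: $\Pr[Z=j]=(1-e^{-\lambda})e^{-\lambda j}$ for $j=0,1,2,\dots$

Write $B(v,r)=\{x:d(v,x)\le r\}$. List the $n^2$ balls $B(v,d(v,u))$, for $u,v\in V$, in order of nondecreasing radius. Break ties independently of $D$.

> 1. Form $S$ by keeping each client of $D$ independently with probability $q$. Declare all clients of $S$ *active*, and set $W=\emptyset$.
> 2. For each ball $B(v,r)$ in the list, let $a$ be the number of active clients in it, and draw a fresh $Z$. If $a+Z\ge\tau$, *open* the ball: add $a+Z$ copies of $v$ to $W$ and deactivate those $a$ clients.
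> 3. Output $W$.

This takes polynomial time. As usual, we assume that Bernoulli and geometric variables can be sampled exactly.

## 3. Proof of Theorem 1

**Lemma 2 (privacy).** *The algorithm is $\varepsilon$-DP.*

*Proof.* Fix a transcript, consisting of the set $I$ of opened balls and their noisy counts $w_i\ge\tau$. The transcript determines $W$. Let $a_i$ be the number of clients of $S$ that lie in ball $i$ and in no earlier ball of $I$. Given $S$, the transcript has probability

$$P(S)=\prod_{i\in I}\Pr[Z=w_i-a_i]\ \prod_{i\notin I}\Pr[Z<\tau-a_i].$$

Adding a client $x$ to $S$ raises each $a_i$ by $0$ or $1$, so the second product does not increase. In the first product, only the factor of the first ball of $I$ containing $x$ can change. Since $\Pr[Z=j-1]\le e^\lambda\Pr[Z=j]$ for every integer $j$,

$$0\le P(S+x)\le e^\lambda P(S).$$

Now let $S$ be the random sample of $D$. The transcript has probability $\mathbb E\,P(S)$ on input $D$, and probability $\mathbb E[(1-q)P(S)+qP(S+x)]$ on input $D+x$. The latter lies between $1-q=e^{-\varepsilon}$ and $1-q+qe^\lambda=e^\varepsilon$ times the former. ∎

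For $x\in S$, let $\rho(x)$ be the radius of the ball that deactivates $x$, or $1$ if there is none. Put $R=\sum_{x\in S}\rho(x)$. The next lemma is the key step, and it holds for every outcome of the noise.

**Lemma 3 (clients do not move far).** *For every nonempty $F\subseteq V$, we have $R\le\operatorname{cost}_S(F)+|F|\tau$.*

*Proof.* Fix $f\in F$ and $r\in[0,1]$. The set $B(f,r)$ appears in the list with some radius at most $r$. Just after it is processed, it contains fewer than $\tau$ active clients: none if it was opened, and $a\le a+Z<\tau$ otherwise. Every client with $\rho(x)>r$ is still active at that moment.

Summing over $f\in F$, fewer than $|F|\tau$ clients satisfy $d(x,F)\le r<\rho(x)$. Hence

$$\sum_{x\in S}\big(\rho(x)-d(x,F)\big)\le\int_0^1\#\{x\in S:\ d(x,F)\le r<\rho(x)\}\,dr\le|F|\tau.\qquad∎$$

The last lemma is a standard Chernoff bound. We include its proof so that all $\varepsilon>0$ are covered.

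**Lemma 4 (sampling).** *For each nonempty $F\subseteq V$, with probability at least $1-2e^{-\eta\lambda\tau|F|}$,*

$$\big|\operatorname{cost}_S(F)-q\operatorname{cost}_D(F)\big|\le\eta q\operatorname{cost}_D(F)+|F|\tau.\tag{2}$$

*Proof.* For $|y|\le\lambda$, comparing power series gives

$$e^y\le1+y+y^2(e^\lambda-1)/\lambda=1+y+y^2e^\varepsilon/\lambda.$$

For $x\in D$, let $Y_x=(\mathbf 1[x\in S]-q)\,d(x,F)$. These variables are independent, with $\mathbb EY_x=0$, $|Y_x|\le1$ and $\mathbb EY_x^2\le qe^{-\varepsilon}d(x,F)$. Therefore

$$\mathbb E\exp\Big(\pm\eta\lambda\sum_xY_x\Big)\le\prod_x\big(1+\eta^2\lambda q\,d(x,F)\big)\le\exp\big(\eta^2\lambda q\operatorname{cost}_D(F)\big).$$

Apply Markov's inequality for each sign. ∎

**Proof of Theorem 1.** Privacy is Lemma 2. It remains to bound the cost.

*The good event.* Let $\gamma=e^{-\eta\lambda\tau}=\beta/(3n^2)$. Each noise value exceeds $\eta\tau$ with probability at most $\gamma$, and there are at most $n^k$ sets of size $k$. So, except with probability at most

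$$n^2\gamma+2\sum_{k\ge1}(n\gamma)^k\le n^2\gamma+4n\gamma\le\beta,$$

all noise values are at most $\eta\tau$ and (2) holds for every nonempty set. Assume this from now on. Every opened ball then has $Z\le\eta\tau\le\eta(a+Z)$, and so

$$(1-\eta)(a+Z)\le a\le a+Z.\tag{3}$$

*Comparing $W$ with $S$.* Let $H\subseteq V$ be nonempty. If a ball with center $v$ deactivates $x$, then $|d(x,H)-d(v,H)|\le\rho(x)$. If no ball does, then $d(x,H)\le1=\rho(x)$. Thus $\operatorname{cost}_S(H)$ is within $R$ of $\sum a\,d(v,H)$, where the sum is over the opened balls. Since $\operatorname{cost}_W(H)=\sum(a+Z)\,d(v,H)$, inequality (3) gives

$$\operatorname{cost}_S(H)\le\operatorname{cost}_W(H)+R,\qquad(1-\eta)\operatorname{cost}_W(H)\le\operatorname{cost}_S(H)+R.\tag{4}$$

*Conclusion.* Let $F$ be an optimal $k$-set for $D$, and let $G$ be an $M$-approximate $k$-set for $W$. By (4) and Lemma 3,

$$\begin{aligned}\operatorname{cost}_S(G)&\le R+M\operatorname{cost}_W(F)\\&\le R+\frac{M}{1-\eta}\big(\operatorname{cost}_S(F)+R\big)\le\frac{2M+1}{1-\eta}\big(\operatorname{cost}_S(F)+k\tau\big).\end{aligned}$$

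Applying (2) to $G$ and to $F$ turns this into

$$(1-\eta)\,q\operatorname{cost}_D(G)\le\frac{2M+1}{1-\eta}\big((1+\eta)\,q\,\mathrm{OPT}_k(D)+3k\tau\big).$$

Finally, $q\ge\varepsilon/(1+\varepsilon)$ and $\lambda\ge\ln(2e^{\varepsilon/2})\ge(1+\varepsilon)/2$. Hence $q\lambda\ge\varepsilon/2$ and $\tau/q\le2\ln(3n^2/\beta)/(\eta\varepsilon)$. Dividing by $(1-\eta)q$ proves the theorem. ∎

## 4. Extension to k-means

Section 5 of [2] extends the main theorem to $p$-th powers of distances, with centers restricted to a candidate set, and applies this to Euclidean $k$-means. The same sweep handles that setting.

Fix a constant $p\ge1$. Clients now lie in a possibly infinite metric space of diameter at most $\Delta$. Centers must come from a public subset $V$ of $n\ge2$ points. In this section $\operatorname{cost}_D(F)=\sum_{x\in D}d(x,F)^p$, and $\mathrm{OPT}_k$ is the minimum over $k$-subsets of $V$.

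**Theorem 5.** *Let $N\ge n$ be a public integer. There is an $\varepsilon$-DP algorithm, running in time $\mathrm{poly}(N,|D|)$, that outputs a multiset $W$ of points of $V$ with the following property. If $(1+\varepsilon)|D|\le N$, then with probability at least $1-\beta$, every $k$-set $G\subseteq V$ that is $M$-approximate for $W$ satisfies*

$$\operatorname{cost}_D(G)\le O(M)\left(\mathrm{OPT}_k(D)+\frac{k\Delta^p\log(N/\beta)}{\varepsilon}\right).$$

*The implied constant depends only on $p$.*

*Proof.* Take $\Delta=1$, $\eta=1/2$ and $\tau=\ln(3nN/\beta)/(\eta\lambda)$. Run the sweep on the $nN$ balls

$$\{x:d(v,x)^p\le r\},\qquad v\in V,\quad r\in\{0,1/N,\dots,(N-1)/N\},$$

treating $r$ as the radius. Lemma 2 used only that the list is fixed in advance, and Lemma 4 only that each client's cost lies in $[0,1]$. So both still hold. With $\gamma=\beta/(3nN)$, the good event fails with probability at most $nN\gamma+4n\gamma\le\beta$.

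Let $F$ be an optimal $k$-set for $D$. As in Lemma 3, for each listed $r$, fewer than $k\tau$ clients satisfy $d(x,F)^p\le r<\rho(x)$. A client $x$ satisfies this for at least $N(\rho(x)-d(x,F)^p)-1$ listed values of $r$. Averaging over $r$ gives

$$R\le\operatorname{cost}_S(F)+k\tau+|S|/N\le\operatorname{cost}_S(F)+2k\tau,$$

because $|S|/N\le1/(1+\varepsilon)\le1/\lambda\le\tau$.

Let $c=2^{p-1}$. Since $(s+t)^p\le c(s^p+t^p)$ for $s,t\ge0$, both inequalities in (4) hold with their right sides multiplied by $c$. Hence

$$\operatorname{cost}_S(G)\le cR+2Mc^2\big(\operatorname{cost}_S(F)+R\big)\le5Mc^2\big(\operatorname{cost}_S(F)+2k\tau\big).$$

Now (2) gives $\operatorname{cost}_D(G)\le5Mc^2\big(3\,\mathrm{OPT}_k(D)+8k\tau/q\big)$, and $\tau/q\le4\ln(3nN/\beta)/\varepsilon$. ∎

**Euclidean k-means.** As in [2], this application needs one outside result, the candidate-center construction of Kaplan and Stemmer [7]. We use it in the form quoted in [2, Section 5].

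The input is $m\ge k$ points in a ball of diameter $\Delta$ in $\mathbb R^\ell$. The number $m$ is public, and neighboring inputs differ by replacing one point. The construction is efficient and $(\varepsilon,\delta)$-DP, and it outputs at most $\varepsilon m\log(k/\beta)$ candidates. With probability $1-\beta$, some $k$ of them have $k$-means cost $O(\mathrm{OPT}+E)$. Here $\mathrm{OPT}$ is the optimum with centers anywhere in $\mathbb R^\ell$, and

$$E=\Delta^2\left(\frac{k\sqrt\ell}{\varepsilon}\,(\log\log m)^2\,\log\frac k\beta\,\sqrt{\log\frac{\log\log m}{\delta}}\right)^{1.01}.$$

Project the candidates onto the ball, which increases no distance to a client. Apply Theorem 5 with $p=2$, and run any constant-factor non-private algorithm on $W$. A replacement is a removal followed by an addition, so the whole procedure is $(3\varepsilon,\delta)$-DP by basic composition. For $\varepsilon,1/\beta\le\mathrm{poly}(m)$, its cost is

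$$O\big(\mathrm{OPT}+E+k\Delta^2\log m/\varepsilon\big)$$

with probability at least $1-2\beta$. This is the Euclidean bound of [2], without the factor $\ln(e/\delta)$ in the last term.
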